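# Closed trajectories of the Tremblay–Turbiner–Winternitz system from the case $k=1$

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give a short proof that the bounded classical trajectories in the potential $V=\omega^2r^2+\frac{\alpha k^2}{r^2\cos^2k\varphi}+\frac{\beta k^2}{r^2\sin^2k\varphi}$ are closed whenever $k$ is rational. In the spirit of Newton's revolving orbits, each trajectory is compared with a trajectory for $k=1$ that has the same radial motion. No quadrature is evaluated and no higher order integral of motion is constructed. For $\omega,\alpha,\beta>0$ and $k=m/n$ in lowest terms the period is $\frac{n\pi}{2\omega}$, and generically it is the least period.

## 1 Introduction

Tremblay, Turbiner and Winternitz introduced a family of planar quantum systems [1] and then studied its classical counterpart [2], with Hamiltonian

$$
H_k=p_r^2+\frac{p_\varphi^2}{r^2}+\omega^2r^2+\frac{\alpha k^2}{r^2\cos^2k\varphi}+\frac{\beta k^2}{r^2\sin^2k\varphi}. \tag{1.1}
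$$

We may take $k>0$. The angle $\varphi$ is treated as a real variable ranging over a sector between two consecutive singular rays. For every $k$ there is an integral of motion

$$
X_k=p_\varphi^2+\frac{\alpha k^2}{\cos^2k\varphi}+\frac{\beta k^2}{\sin^2k\varphi}. \tag{1.2}
$$

For $k=1$ the system also separates in cartesian coordinates, and its solution has been known since the 1960s [3].

The main result of [2] is that the bounded trajectories are closed for rational $k$. It was obtained by evaluating the Hamilton–Jacobi quadratures and combining them by means of Chebyshev polynomials. The result also follows from the later proofs of superintegrability. A third integral was constructed in [4]. In [5, 6] the radial and angular actions are computed, and the frequencies turn out to be $4\omega$ and $4\omega k$. In [7, 8] one exhibits complex radial and angular functions whose phases rotate at commensurate rates. The shortest arguments known to us are those of [5] and [7]. Like the others, they need explicit formulas for the radial and the angular problem, either as evaluated integrals or as factorizing functions.

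Our aim is to show that neither problem has to be solved, because closure for rational $k$ is a formal consequence of closure for $k=1$. For $\omega,\alpha,\beta>0$, which is the range singled out in [2], and

$$
T=\frac{\pi}{2\omega},
$$

we prove the following.

1. For any $k$, every trajectory is bounded and $r(t)$ has period $T$.
2. If $k=m/n$ with $m,n$ coprime positive integers, every trajectory is closed and has period $nT$. In particular, the period is $T$ for all integer $k$.
3. If neither $r$ nor $\varphi$ is constant, $nT$ is the least period. For irrational $k$ such a trajectory is not periodic.

We also prove closure of the bounded trajectories, for rational $k$, at all other real values of $\omega,\alpha,\beta$. The period is given in [2] as $T$ for all rational $k$. By the third statement, this holds for the radial motion and for integer $k$, but otherwise the factor $n$ is needed. This factor is already implicit in the frequencies found in [5].

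The idea of retaining the radial motion while multiplying the angular speed by a constant is Newton's [9], for central forces. A related rescaling of the angle transfers closed orbits of central potentials from a plane to a cone [10, 11], and the substitution $\theta=k\varphi$ is common in work on (1.1) (see e.g. [8, 12]). The change of time $ds=dt/r^2$ is standard, as is the solution for $k=1$ rederived below. The step we have not seen elsewhere is to apply Newton's comparison to the noncentral system (1.1), so that the case $k=1$ replaces both the radial and the angular calculation.

In Section 2 we attach to each trajectory a companion with $k=1$, and in Section 3 we show that the companion is periodic. Closure follows in Section 4.1. The rest of Section 4 deals with the least period and the remaining parameter values. Section 5 contains an example.

## 2 Reduction to $k=1$

### 2.1 The equations of motion

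Until Section 4.3 we assume $\omega,\alpha,\beta>0$. On a level set $H_k=E$ each term of (1.1) is at most $E$. Thus $r$ and the momenta are bounded, and the particle stays away from the origin and the singular rays. All solutions therefore exist for all $t$ and are bounded.

Let us put

$$
\theta=k\varphi,\quad p=p_\varphi,\quad a=\alpha k^2,\quad b=\beta k^2,\quad f(\theta)=\frac{a}{\cos^2\theta}+\frac{b}{\sin^2\theta}.
$$

Denoting by $A$ the constant value of $X_k=p^2+f(\theta)$, we write Hamilton's equations as

$$
\dot r=2p_r,\qquad \dot p_r=-2\omega^2r+\frac{2A}{r^3}, \tag{2.1}
$$

$$
\dot\theta=\frac{k}{r^2}\,2p,\qquad \dot p=-\frac{k}{r^2}\,f'(\theta). \tag{2.2}
$$

With $a$ and $b$ held fixed, $k$ occurs only as a common factor in (2.2).

### 2.2 The companion trajectory

Fix a trajectory. Let $\gamma(s)=(\Theta(s),P(s))$ be the solution of the autonomous system

$$
\frac{d\Theta}{ds}=2P,\qquad \frac{dP}{ds}=-f'(\Theta),\qquad \gamma(0)=(\theta(0),p(0)). \tag{2.3}
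$$

It stays on the compact set $P^2+f(\Theta)=A$ in its sector, so it is defined for all $s$. By the chain rule and uniqueness, the solution of (2.2) is

$$
(\theta(t),p(t))=\gamma\big(k\,s(t)\big),\qquad s(t)=\int_0^t\frac{dt'}{r(t')^2}. \tag{2.4}
$$

By the same chain rule,

$$
r(t),\quad p_r(t),\quad \gamma\big(s(t)\big) \tag{2.5}
$$

solve (2.1) and (2.2) with the factor $k$ replaced by $1$. Hence (2.5) is a trajectory of the $k=1$ system with coupling constants $a$ and $b$. We call it the *companion* of the given trajectory.

## 3 The case $k=1$

In the coordinates $x=r\cos\Theta$, $y=r\sin\Theta$ the Hamiltonian of the companion is the sum of two conserved energies,

$$
E_1=p_x^2+\omega^2x^2+\frac{a}{x^2},\qquad E_2=p_y^2+\omega^2y^2+\frac{b}{y^2}.
$$

From $\dot x=2p_x$ and $\dot p_x=-2\omega^2x+2a/x^3$ we obtain

$$
\frac{d^2}{dt^2}\,x^2=8p_x^2-8\omega^2x^2+\frac{8a}{x^2}=8E_1-16\omega^2x^2, \tag{3.1}
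$$

and similarly for $y^2$. So each of $x^2$ and $y^2$ is a constant plus a sinusoid of frequency $4\omega$, and has period $T$. The companion stays in one open quadrant, where $x^2$ and $y^2$ determine $r$ and $\Theta$. Hence the companion, together with its momenta, has period $T$.

Put $\sigma=s(T)$. The periodicity of (2.5) says that $r$ has period $T$ and that $\gamma(\sigma)=\gamma(0)$. Since (2.3) is autonomous, we conclude that

$$
s(t+T)=s(t)+\sigma,\qquad \gamma(s+\sigma)=\gamma(s). \tag{3.2}
$$

The value of $\sigma$ will not be needed.

## 4 Periodicity of the bounded trajectories

### 4.1 Integer and rational values of $k$

The trajectory shares $r$ and $p_r$ with its companion, so these have period $T$ for any $k$. If $k=m/n$, then (2.4) and (3.2) give

$$
(\theta,p)(t+nT)=\gamma\big(k\,s(t)+m\sigma\big)=\gamma\big(k\,s(t)\big)=(\theta,p)(t). \tag{4.1}
$$

Thus **every trajectory is closed, with period $nT$.** This proves statements 1 and 2.

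### 4.2 The least period

Suppose that $\varphi$, and hence $\Theta$, is not constant. We first check that $\sigma$ is the least period of $\gamma$. Let $c$ be the maximum of $\tan^2\Theta=y^2/x^2$. The function $cx^2-y^2$ is a constant plus a sinusoid of frequency $4\omega$. It is nonnegative and not identically zero, so it vanishes at most once for $0\le t<T$. Hence $\tan^2\Theta(s)$ reaches its maximum only once for $0\le s<\sigma$, which excludes a shorter period.

If $r$ is not constant either, then $r^2=x^2+y^2$ has least period $T$. Any period of the trajectory is then of the form $jT$ with $j$ a positive integer. By (2.4) and (3.2), $jT$ is a period exactly when $kj\sigma$ is a period of $\gamma$, that is, when $kj$ is an integer. This proves statement 3.

The remaining trajectories are periodic for any $k$. Apart from equilibria, they are radial oscillations, with least period $T$, and oscillations along a circular arc. For the latter $s(t)=\sigma t/T$, so the least period is $T/k$.

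### 4.3 Other values of the parameters

Now let $\alpha,\beta$ be arbitrary real numbers and $\omega\ge0$. By a bounded trajectory we mean a solution that is defined for all $t$, avoids the singularities of the potential, and has bounded $r$.

If $\alpha=\beta=0$, the system is a harmonic oscillator of period $2T$, or a free particle when $\omega=0$, and there is nothing to prove. Otherwise $r>0$ throughout the motion. Since $r$ is bounded, $s(t)$ is an increasing diffeomorphism of $\mathbb R$. We can therefore use (2.4) to define a solution $\gamma$ of (2.3) on the whole line. The companion again exists for all $t$ and is bounded, and (3.1) still holds. There are three cases to consider.

* If $\omega=0$, then $x^2$ and $y^2$ are bounded polynomials in $t$. The companion is at rest, and so is the given trajectory.
* If $a<0$, then $x$ never vanishes, and $\ddot x=-4\omega^2x+4a/x^3$ makes $|x|$ positive and strictly concave on $\mathbb R$. This is impossible, so there are no bounded trajectories. The same applies if $b<0$.
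* If $\omega>0$, $a=0$ and $b>0$, then $y$ keeps its sign and has period $T$, while $\ddot x=-4\omega^2x$ shows that $x$ has period $2T$. The companion stays in a half-plane, where $x$ and $y$ determine $r$ and $\Theta$. Equations (3.2) and (4.1) then hold with $2T$ in place of $T$, and the trajectory has period $2nT$. The case $b=0$, $a>0$ is symmetric.

Hence for rational $k$ the bounded trajectories are closed for all real values of the parameters.

## 5 An example

The need for the factor $n$ can be checked directly. Take $k=1/2$, $\alpha=\beta>0$, and put $\xi=r\cos\varphi$, $\eta=r\sin\varphi$. The potential in (1.1) becomes

$$
V=\omega^2(\xi^2+\eta^2)+\frac{\alpha}{\eta^2}.
$$

Here $\eta$ has period $T$, by the calculation (3.1). On the other hand $\ddot\xi=-4\omega^2\xi$, so $\xi(t+T)=-\xi(t)$. After a time $T$ the particle is at the mirror image of its starting point. Unless $\xi\equiv0$, the least period is $2T$, in agreement with Section 4.2.

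## 6 Conclusion

The closure of the trajectories of (1.1) comes from two facts. The parameter $k$ only changes the rate at which the angular oscillation is performed, and for $k=1$ the squares of the cartesian coordinates obey the linear equation (3.1). Unlike the methods of [4, 5, 7, 8], the argument does not produce the additional polynomial integral of motion, which is not needed for closure.

The comparison itself does not depend on the particular potential. For any Hamiltonian

$$
p_r^2+U(r)+\frac{p_\varphi^2+f(k\varphi)}{r^2}
$$

with smooth $U$ and $f$ and with $k=m/n$, equations (2.4), (3.2) and (4.1) show that a trajectory has period $n\tau$ whenever its companion (2.5) has period $\tau$.
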